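\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\res}{\operatorname{res}_{\lambda}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\large\bf On the discrete modified KP hierarchy: a characterization of tau functions by the difference Fay identity}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract:} We prove that the difference Fay identity, a three-term relation with a single Miwa parameter, characterizes the tau functions of the discrete modified KP hierarchy. Its solutions in nonzero formal power series are exactly the tau pairs multiplied by an arbitrary common factor, and this factor is unique up to the exponential of a linear function. For coprime polynomials no factor occurs. In the same way, two one-parameter identities characterize the tau pairs of the modified Toda hierarchy.

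\section{\sc\bf Introduction}

Discrete integrable hierarchies, like continuous ones, are governed by tau functions, and a basic problem of Sato theory is to decide which equations single out these functions. A complete set of equations is given by the bilinear identity \cite{Date}, which contains two independent copies of infinitely many times. When the two copies differ by finitely many Miwa shifts, it reduces to the much simpler Fay identities. One may then ask how many shift parameters are needed to recover the hierarchy.

Takasaki and Takebe showed that the two-parameter differential Fay identity is equivalent to the KP (Kadomtsev--Petviashvili) hierarchy \cite{TT}. The corresponding theorem for the three-term addition formula of the modified KP hierarchy is due to Noumi and Takebe, with a direct proof by Shigyo \cite{Shigyo}. For the Toda hierarchy, two-parameter identities suffice \cite{Teo,Takasaki}. Recently Prokofev and Zabrodin reconstructed tau functions from the three-parameter Schwarzian KP equation \cite{PZ}. All these converse theorems use at least two parameters.

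For the dmKP (discrete modified KP) hierarchy, Tian, Lai, Yi and Xu \cite{Tian} proved the existence of two tau functions $\tau_0,\tau_1$. Using the relation $\tau(n+1,t)=\tau(n,t-[-1])$, which goes back to \cite{HI}, they derived the one-parameter difference Fay identity
\begin{multline}\label{fay}
(1+s)\,\tau_0(n+1,t-[s])\,\tau_1(n,t)-s\,\tau_0(n,t-[s])\,\tau_1(n+1,t)\\
=\tau_0(n+1,t)\,\tau_1(n,t-[s]),
\end{multline}
where $[s]=(s,s^2/2,s^3/3,\dots)$. Rui, Guan, Yang and Cheng \cite{Rui} established the existence of tau pairs for the larger mToda (modified Toda) hierarchy. Guan, Wang, Zhang and Cheng \cite{Guan} obtained its symmetries and addition formulas, including two identities of type \eqref{fay}. In these works the one-parameter identities appear as consequences of the hierarchy.

In this paper we prove the converse. Every solution of \eqref{fay} in nonzero formal power series is a dmKP tau pair up to one common factor independent of $n$, and the analogous statement holds for the mToda hierarchy. The series may vanish at $t=0$, and no relation between $n$ and $t$ is assumed. To our knowledge these statements are new. We use two known ideas. A Miwa-shifted linear equation generates all the auxiliary linear equations \cite{TT,Takasaki}, and compatibility of one-parameter relations produces equations with more parameters \cite{BK,DMH}. Such compatibility arguments give equations for ratios of tau functions. The additional work here is to recover the given functions themselves, together with their zeros.

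The paper is arranged as follows. Section 2 gives equivalent descriptions of dmKP tau pairs. Section 3 contains the main theorem, its polynomial form and examples showing that it is sharp. Section 4 treats the mToda hierarchy, and section 5 closes with conclusions and discussions.

\section{\sc\bf Tau functions of the dmKP hierarchy}

Let $R=\C[[t_1,t_2,\dots]]$ be the ring of all formal sums of monomials in the times, and let $K$ be its field of fractions. A power series ring over $\C$ in countably many variables is a unique factorization domain \cite{CE}. Put $\partial_k=\partial/\partial t_k$ and $\xi(t,\lambda)=\sum_{k\ge1}t_k\lambda^k$. The Miwa shift
\begin{align*}
G_sf=f(t-[s])=\exp\Big(-\sum_{k\geq1}\frac{s^k}{k}\partial_k\Big)f=f+\sum_{k\ge1}s^kP_kf
\end{align*}
is an automorphism of $R[[s]]$ and of $K[[s]]$, and $G_se^{\xi(t,\lambda)}=(1-s\lambda)e^{\xi(t,\lambda)}$. The operator $P_k+\partial_k/k$ is a polynomial in $\partial_1,\dots,\partial_{k-1}$ without constant term. Hence the $P_k$ are free generators of $\C[\partial_1,\partial_2,\dots]$.

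\begin{lemma}\label{poincare}
{\rm(i)} Let $m\in\{1,2\}$. Suppose that $\omega_{k_1\dots k_m}\in R$ and $P_{k_0}\omega_{k_1\dots k_m}$ are symmetric in all their indices. Then there is $F\in R$ with $P_{k_1}\cdots P_{k_m}F=\omega_{k_1\dots k_m}$.

{\rm(ii)} If a nonzero $g\in K$ satisfies $g\,G_{s_1}G_{s_2}g=G_{s_1}g\,G_{s_2}g$, then $g=c\exp(\sum_kc_kt_k)$ with $c,c_k\in\C$.
\end{lemma}
\begin{proof}
(i) A series $F$ is the same thing as a linear functional $Q\mapsto(QF)(0)$ on $\C[P_1,P_2,\dots]$. Give this functional the value $0$ on monomials of degree less than $m$, and the value $(Q\omega_{k_1\dots k_m})(0)$ on a monomial $QP_{k_1}\cdots P_{k_m}$. By the assumed symmetry this is well defined, and it gives the required $F$.

(ii) Suppose that $\kappa=f_1/f_2\in K$ is killed by all $\partial_k$. Then $\partial^\alpha f_1=\kappa\,\partial^\alpha f_2$ for every multi-index $\alpha$. Some $\partial^\alpha f_2$ is a unit of $R$, so $\kappa\in R$ and hence $\kappa\in\C$. Now the hypothesis says that $G_{s_1}g/g$ is fixed by $G_{s_2}$, so its coefficients lie in $\C$. Thus $g$ is an eigenvector of all $P_k$, and therefore $\partial_kg=c_kg$. It follows that $g\exp(-\sum c_kt_k)\in\C$.
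\end{proof}

Let $\varGamma g(n)=g(n+1)$ and $\Delta=\varGamma-1$. As in \cite{Tian}, a solution of the dmKP hierarchy is given by a dressing operator $Z=z_0+z_1\Delta^{-1}+\cdots$ satisfying the Sato equations
\begin{align}\label{sato}
\partial_kZ=-(L^k)_{\le0}Z,\qquad L=Z\Delta Z^{-1},\qquad k\geq1.
\end{align}
Here $z_j(n)\in K$, $z_0(n)\ne0$, and the projections refer to powers of $\Delta$. These equations imply $\partial_kL=[(L^k)_{\ge1},L]$. The leading coefficient $z_0(n)/z_0(n+1)$ of $L$ is allowed to vary, as in \cite{Rui}. The wave function is $w(n)=Z(1+\lambda)^ne^{\xi(t,\lambda)}$.

Given nonzero $\tau_0(n),\tau_1(n)\in R$ for $n\in\mathbb Z$, we absorb the powers of $1+\lambda$ by setting
\begin{align*}
a_n=e^{n\theta}\tau_0(n),\qquad b_n=e^{n\theta}\tau_1(n),\qquad \theta=\sum_{k\geq1}(-1)^kt_k,
\end{align*}
so that $G_se^\theta=(1+s)e^\theta$. Then \eqref{fay} becomes
\begin{align}\label{F}
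b_n\,G_sa_{n+1}-a_{n+1}\,G_sb_n=s\,b_{n+1}\,G_sa_n.
\end{align}
Define
\begin{align}
w(n)&=\frac{\tau_0(n,t-[\lambda^{-1}])}{\tau_1(n,t)}(1+\lambda)^ne^{\xi(t,\lambda)}=\frac{G_{1/\lambda}a_n}{b_n}\lambda^ne^{\xi(t,\lambda)},\label{w}\\
w^*(n)&=\frac{\tau_1(n,t+[\lambda^{-1}])}{\lambda\,\tau_0(n,t)}(1+\lambda)^{-n}e^{-\xi(t,\lambda)}=\frac{G^{-1}_{1/\lambda}b_n}{a_n}\lambda^{-n-1}e^{-\xi(t,\lambda)}.\notag
\end{align}
Formula \eqref{w} determines an operator $Z$ with $z_0=\tau_0/\tau_1$. We call $(\tau_0,\tau_1)$ a \emph{tau pair} if the bilinear identity
\begin{align}\label{bil}
\res\lambda^{n-n'-1}a_n(t-[\lambda^{-1}])\,b_{n'}(t'+[\lambda^{-1}])\,e^{\xi(t-t',\lambda)}=b_n(t)\,a_{n'}(t')
\end{align}
holds for all $n\ge n'$, as a formal series in $t-t'$. Equivalently, $\res(\partial^\alpha w(n))\,w^*(n')=\delta_{\alpha,0}$ for all $\alpha$ and all $n\ge n'$.

Residues will be computed as follows. If $H$ is a power series in $\lambda^{-1}$ and $H[s]$ is its value at $\lambda^{-1}=s$, then
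\begin{align}\label{residue}
\res\frac{\lambda^{-k}H}{1-s\lambda}=s^{k-1}H[s]\quad(k\ge1),\qquad \res\frac{H}{1-s\lambda}=\frac{H[s]-H[0]}{s}.
\end{align}
For nonzero $f,g\in K$ we introduce
\begin{align}\label{Omega}
\Omega[f,g]=\frac{s_1\,G_{s_1}f\,G_{s_2}g-s_2\,G_{s_2}f\,G_{s_1}g}{(s_1-s_2)\,g\,G_{s_1}G_{s_2}f}\in K[[s_1,s_2]].
\end{align}
This series is symmetric in $s_1,s_2$ and equals $1$ at $s_2=0$. The equation $\Omega[f,g]=1$ is the usual two-parameter Fay identity of the modified KP hierarchy.

The next theorem collects facts that are essentially known \cite{Tian,Rui,Shigyo,Takasaki}. We prove it because we need it for series that are not invertible in $R$.

\begin{thm}\label{equiv}
For nonzero $\tau_0(n),\tau_1(n)\in R$ the following are equivalent.
\begin{enumerate}
\item[(a)] The operator $Z$ defined by \eqref{w} satisfies \eqref{sato}.
\item[(b)] $G_sw=w-s\beta\,\Delta w$ for some $\beta=\beta_n(s)\in K[[s]]$.
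\item[(c)] $(\tau_0,\tau_1)$ is a tau pair.
\item[(d)] For all $n$, \eqref{F} holds and $\Omega[a_n,b_n]=1$.
\end{enumerate}
Moreover, every solution of \eqref{sato} with coefficients in $R$ and with all $z_0(n)$ invertible in $R$ comes from a tau pair.
\end{thm}
\begin{proof}
Let $\mathcal D$ be the set of polynomials in $\varGamma$ that annihilate constant sequences, that is, of finite sums $\sum_{j\ge1}c_j\Delta^j$. Note that $w(n)e^{-\xi}$ has exact order $n$ in $\lambda$.

(a)$\Leftrightarrow$(b). We have $\partial_kw=(L^k+(\partial_kZ)Z^{-1})w$, and $(\partial_kZ)Z^{-1}$ has order at most $0$. So (a) is equivalent to $\partial_kw\in\mathcal Dw$ for all $k$. If this inclusion holds for $\partial_1,\dots,\partial_k$, then $Qw\in\mathcal Dw$ for every polynomial $Q$ in these derivatives without constant term, because $\partial_j(Cw)=(\partial_jC)w+C\partial_jw$. By induction on $k$, (a) is therefore equivalent to $P_kw\in\mathcal Dw$ for all $k\ge1$. The order of $(G_sw(n))e^{-\xi}$ in $\lambda$ is at most $n+1$, so an operator in $\mathcal D$ carrying $w$ to $P_kw$ must be a multiple of $\Delta$. This is (b).

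(b)$\Rightarrow$(c). Fix $n'$, and let $V$ be the $K$-space with basis $w(n)$, $n\ge n'$. Define functionals on $V$ by $\ell(y)=\res y\,w^*(n')$ and $\varepsilon(w(n))=1$. By the previous step, $\partial^\alpha w(n)\in V$ and $\varepsilon(\partial^\alpha w(n))=\delta_{\alpha,0}$. Thus it suffices to show that $\ell=\varepsilon$.

Write $G_s^{-1}w(n')=\sum_{k\geq0}s^kv_k$. Then $v_k\in V$ and $\varepsilon(v_k)=\delta_{k,0}$. Since $v_ke^{-\xi}$ has exact order $n'+k$, the $v_k$ form a basis of $V$. By \eqref{residue},
\begin{align*}
\sum_{k\geq0}s^k\ell(v_k)=\res\frac{\lambda^{-1}}{1-s\lambda}\,\frac{a_{n'}(t+[s]-[\lambda^{-1}])\,b_{n'}(t+[\lambda^{-1}])}{b_{n'}(t+[s])\,a_{n'}(t)}=1.
\end{align*}
Hence $\ell=\varepsilon$.

(c)$\Rightarrow$(d). Replace $(n,n')$ by $(n+1,n)$ in \eqref{bil} and take $t'=t-[s]$. Then \eqref{residue} gives \eqref{F}. Taking $n'=n$ and $t'=t-[s_1]-[s_2]$, partial fractions and \eqref{residue} give $\Omega[a_n,b_n]=1$.

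(d)$\Rightarrow$(b). With $u=\lambda^{-1}$, the two conditions in (d) read
\begin{align*}
\Delta w(n)&=\frac{a_{n+1}}{b_{n+1}}\,\frac{G_ub_n}{b_n}\lambda^{n+1}e^{\xi},\\
G_sw(n)&=w(n)-s\,\frac{G_sa_n}{G_sb_n}\,\frac{G_ub_n}{b_n}\lambda^{n+1}e^{\xi},
\end{align*}
and (b) follows.

Finally, let $Z$ be a solution as in the last assertion. Write $w(n)=\hat w_n(u)u^{-n}e^\xi$, so that $\hat w_n(0)=z_0(n)$. The proof of (a)$\Rightarrow$(b) did not use tau functions, and it gives
\begin{align*}
(u-s)G_s\hat w_n(u)=u\hat w_n(u)-s\beta_n(s)\eta_n(u),\qquad \eta_n(u)=\hat w_{n+1}(u)-u\hat w_n(u).
\end{align*}
Setting $u=0$ gives $\beta_n(s)=G_sz_0(n)/z_0(n+1)$, and setting $u=s$ gives $\eta_n(s)=\hat w_n(s)/\beta_n(s)$. Therefore $\rho(u)=\hat w_n(u)/z_0(n)\in1+uR[[u]]$ satisfies
\begin{align*}
\frac{G_s\rho(u)}{\rho(u)}=\frac{z_0(n)}{u-s}\left(\frac{u}{G_sz_0(n)}-\frac{s}{G_uz_0(n)}\right),
\end{align*}
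which is symmetric in $s,u$. Lemma \ref{poincare}(i), applied to the coefficients of $\log\rho$, yields a unit $a_n\in R$ with $\rho(u)=G_ua_n/a_n$. With $b_n=a_n/z_0(n)$ we obtain \eqref{w}.
\end{proof}

\section{\sc\bf Difference Fay identity and its converse}

By Theorem \ref{equiv}(d), a solution of \eqref{F} fails to be a tau pair only through the series $\Omega[a_n,b_n]$. We show that this series is independent of $n$, satisfies a cocycle condition, and has no poles once common factors are removed. In the next three propositions, $a_n,b_n\in R$ are nonzero and satisfy \eqref{F} for all $n$. We call the ordered pairs $(a_n,a_{n+1})$, $(b_n,b_{n+1})$ and $(a_n,b_n)$ \emph{edges}.

\begin{proposition}\label{common}
The series $\Omega[f,g]$ is the same for all edges $(f,g)$.
\end{proposition}
\begin{proof}
Put $(A,B,C,E)=(a_n,a_{n+1},b_n,b_{n+1})$, and indicate the shifts $G_{s_1}$, $G_{s_2}$ by subscripts $1$, $2$. For $\{i,j\}=\{1,2\}$, equation \eqref{F} and its shift are
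\begin{align*}
s_iEA_i=CB_i-BC_i,\qquad s_iE_jA_{12}=C_jB_{12}-B_jC_{12}.
\end{align*}
With $N=B_1C_2-B_2C_1$, substitution gives
\begin{align*}
E(s_1A_1B_2-s_2A_2B_1)&=BN,& A_{12}(s_1B_1E_2-s_2B_2E_1)&=B_{12}N,\\
E(s_1A_1C_2-s_2A_2C_1)&=CN,& A_{12}(s_1C_1E_2-s_2C_2E_1)&=C_{12}N.
\end{align*}
So $\Omega[A,B]$, $\Omega[A,C]$, $\Omega[B,E]$ and $\Omega[C,E]$ all equal $N/((s_1-s_2)EA_{12})$. The quadruples for $n$ and $n+1$ share the edge $(a_{n+1},b_{n+1})$, which proves the claim.
\end{proof}

Denote this common series by $\Omega(s_1,s_2)$.

\begin{proposition}\label{cocycle}
The following identity holds:
\begin{align}\label{coc}
\frac{G_{s'}\Omega(s,u)}{\Omega(s,u)}=\frac{G_s\Omega(s',u)}{\Omega(s',u)}.
\end{align}
\end{proposition}
\begin{proof}
Put
\begin{align*}
r_n=\frac{a_{n+1}}{a_n},\qquad\varphi_n=\frac{b_n}{a_n},\qquad\chi_n(u)=u^{-n}\frac{G_ua_n}{a_n},\qquad D_s=\frac{G_sr_n}{r_n}-s\varGamma.
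\end{align*}
Dividing \eqref{F} by $a_{n+1}G_sa_n$ gives $G_s\varphi=D_s\varphi$. Hence $G_{s'}G_s\varphi=M_{s,s'}\varphi$, where $M_{s,s'}=(G_{s'}D_s)D_{s'}$ and $G_{s'}D_s$ denotes $D_s$ with shifted coefficients.

The coefficients of $\varGamma^0$ and $\varGamma^2$ in $M_{s,s'}$ are $G_sG_{s'}r_n/r_n$ and $ss'$, both symmetric in $s,s'$. Thus $M_{s,s'}-M_{s',s}$ is a multiple of $\varGamma$. It annihilates $\varphi$, all of whose entries are nonzero. Therefore
\begin{align}\label{flat}
M_{s,s'}=M_{s',s}.
\end{align}
On the other hand, the equality $\Omega=\Omega[a_n,a_{n+1}]$ can be written as
\begin{align}\label{twist}
(1-s/u)\,\Omega(s,u)\,G_s\chi(u)=D_s\chi(u).
\end{align}
Apply $G_{s'}$ and use \eqref{twist} once more. Since $\Omega$ is independent of $n$, it commutes with $\varGamma$, and we get
\begin{align*}
(1-s/u)(1-s'/u)\,\Omega(s',u)\,\big(G_{s'}\Omega(s,u)\big)\,G_sG_{s'}\chi(u)=M_{s,s'}\chi(u).
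\end{align*}
By \eqref{flat} the left side is symmetric in $s,s'$, which is \eqref{coc}.
\end{proof}

\begin{proposition}\label{regular}
If no prime of $R$ divides all the $a_n$ and $b_n$, then $\Omega\in R[[s_1,s_2]]$.
\end{proposition}
\begin{proof}
The ring $R_2=R[[s_1,s_2]]$ is factorial, and $T=G_{s_1}G_{s_2}$ is an automorphism of it. A prime $p$ of $R$ stays prime in $R_2$, because $R_2/(p)=(R/(p))[[s_1,s_2]]$ is a domain. The numerator of \eqref{Omega} is divisible by $s_1-s_2$, so
\begin{align}\label{denom}
\Omega\cdot g\,Tf\in R_2\qquad\text{for every edge }(f,g).
\end{align}
Hence the reduced denominator of $\Omega$ can contain only primes of the form $p$ or $Tp$, with $p$ a prime of $R$. Call $p$ \emph{stable} if $Tp$ is an associate of $p$. If $p$ is an associate of $Tq$ for a prime $q$ of $R$, then setting $s_1=s_2=0$ shows that $p$ and $q$ are associates, so both are stable.

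Suppose that $p$ is not stable. Then $p\nmid Tf$ and $Tp\nmid g$ for all nonzero $f,g\in R$. Choose one of the $a_n,b_n$ that is not divisible by $p$. It is the second entry of some edge, so \eqref{denom} excludes $p$ from the denominator. It is also the first entry of some edge, so \eqref{denom} excludes $Tp$.

Suppose that $p$ is stable, and let $\nu$ be the $p$-adic valuation on $R_2$. Setting one parameter equal to zero gives $p\mid G_{s_i}p$ for $i=1,2$. So the numerator of \eqref{Omega} has valuation at least $\nu(f)+\nu(g)$. The denominator has exactly this valuation, since $\nu(Tf)=\nu(f)$. Again $\Omega$ has no pole along $p$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Nonzero series $\tau_0(n),\tau_1(n)\in R$ satisfy the difference Fay identity \eqref{fay} for all $n\in\mathbb Z$ if and only if
\begin{align*}
\tau_i(n)=h\,\hat\tau_i(n),\qquad i=0,1,\quad n\in\mathbb Z,
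\end{align*}
where $h\in R$ is nonzero and $(\hat\tau_0,\hat\tau_1)$ is a tau pair of the dmKP hierarchy. The factor $h$ is a greatest common divisor of all the $\tau_i(n)$, and it is unique up to a factor $c\exp(\sum_kc_kt_k)$.
\end{thm}
\begin{proof}
Multiplying all $a_n,b_n$ by $h$ multiplies each term of \eqref{F} by $h\,G_sh$. Together with Theorem \ref{equiv}, this proves the ``if'' part. Also, by \eqref{Omega},
\begin{align}\label{gauge}
\Omega[f/h,g/h]=\Omega[f,g]\,\frac{h\,G_{s_1}G_{s_2}h}{G_{s_1}h\,G_{s_2}h}.
\end{align}

Conversely, assume \eqref{F}, and divide all $a_n,b_n$ by a greatest common divisor. By Proposition \ref{regular}, the new $\Omega$ lies in $1+s_1s_2R[[s_1,s_2]]$. So we may write
\begin{align*}
\log\Omega=\sum_{j,k\ge1}\omega_{jk}s_1^js_2^k,\qquad\omega_{jk}=\omega_{kj}\in R.
\end{align*}
Identity \eqref{coc} says that $P_l\omega_{jk}=P_j\omega_{lk}$. By Lemma \ref{poincare}(i) there is $F\in R$ with
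\begin{align*}
\log\Omega=(G_{s_1}-1)(G_{s_2}-1)F.
\end{align*}
Divide all $a_n,b_n$ further by the unit $e^{-F}$. This preserves \eqref{F}, and by \eqref{gauge} it makes $\Omega=1$. By Theorem \ref{equiv} the result is a tau pair. The total factor removed is a greatest common divisor times a unit.

If $h$ and $h'$ both have the stated property, then by \eqref{gauge} the ratio $h/h'$ satisfies the hypothesis of Lemma \ref{poincare}(ii). This proves uniqueness.
\end{proof}

For polynomials even the unit $e^{-F}$ is unnecessary.

\begin{corollary}\label{poly}
Let $\tau_0(n),\tau_1(n)\in\C[t_1,t_2,\dots]$ be nonzero polynomials such that no nonconstant polynomial divides all of them. Then \eqref{fay} is equivalent to the bilinear identity \eqref{bil}.
\end{corollary}
\begin{proof}
Assume \eqref{fay}. For an edge $(a_n,b_n)$, the factors $e^{n\theta}$ cancel in \eqref{Omega}. For the other edges they only replace the coefficients $s_1$, $s_2$ in the numerator by $s_1(1+s_2)$, $s_2(1+s_1)$. So the proof of Proposition \ref{regular} applies to the $\tau_i(n)$ in the factorial ring $\C[t,s_1,s_2]$, and $\Omega$ is a polynomial. With $\tau_i=\tau_i(n)$ we have
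\begin{align*}
(s_1-s_2)\,\Omega\,\tau_1\,G_{s_1}G_{s_2}\tau_0=s_1G_{s_1}\tau_0\,G_{s_2}\tau_1-s_2G_{s_2}\tau_0\,G_{s_1}\tau_1.
\end{align*}
Miwa shifts do not change the part of highest ordinary degree in $t$. Comparing these parts gives $\Omega=1$, and Theorem \ref{equiv} completes the proof in both directions.
\end{proof}

Three examples show that Theorem \ref{main} is sharp and indicate its scope.

First, $\tau_0(n)=\tau_1(n)=h$ solves \eqref{fay} for every $h$. So the common factor cannot be omitted.

Second, no coefficient of \eqref{fay} in $s$ can be omitted. Given $k\ge1$, choose a linear form $l(t)$ with $G_se^{l}=(1+s^k)e^{l}$, and take $\tau_0(n)=1$, $\tau_1(n)=e^{l}$. The two sides of \eqref{fay} then differ by exactly $s^ke^{l}$.

Third, for $q\in\C\setminus\{0\}$ the series $a_n=1$, $b_n=q^ne^{\xi(t,q)}$ satisfy Theorem \ref{equiv}(d). Here $\tau_0(0)=1$ and $\tau_0(1)=e^{-\theta}$. So the theorem covers tau pairs for which the relation $\tau(n+1,t)=\tau(n,t-[-1])$ fails.

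\section{\sc\bf Fay identities of the mToda hierarchy}

Now let $R=\C[[t,\bar t\,]]$ with a second set of times $\bar t$, and let $\bar G_s$ be the Miwa shift of $\bar t$. Following \cite{Rui}, nonzero $a_n,b_n\in R$ form an \emph{mToda tau pair} if, for all $n,n'\in\mathbb Z$,
\begin{align}\label{toda}
\res\Big(&\lambda^{n-n'-1}a_n(t-[\lambda^{-1}],\bar t)\,b_{n'}(t'+[\lambda^{-1}],\bar t')\,e^{\xi(t-t',\lambda)}\notag\\
&+\lambda^{n'-n-2}a_{n+1}(t,\bar t-[\lambda^{-1}])\,b_{n'-1}(t',\bar t'+[\lambda^{-1}])\,e^{\xi(\bar t-\bar t',\lambda)}\Big)\notag\\
&=b_n(t,\bar t)\,a_{n'}(t',\bar t').
\end{align}
Such pairs satisfy the two identities (see \cite[Lemma 1]{Guan})
\begin{align}
b_n\,G_ua_{n+1}-a_{n+1}\,G_ub_n&=u\,b_{n+1}\,G_ua_n,\label{I}\\
b_n\,\bar G_va_n-a_n\,\bar G_vb_n&=v\,b_{n-1}\,\bar G_va_{n+1}.\label{II}
\end{align}
Identity \eqref{I} is \eqref{F}. Identity \eqref{II} is \eqref{F} in the times $\bar t$ for the \emph{reflected pair} $\tilde a_m=a_{1-m}$, $\tilde b_m=b_{-m}$.

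The proofs of the equivalences in Theorem \ref{equiv} and of Propositions \ref{common} and \ref{regular} are unchanged when one set of times is treated as parameters. Thus \eqref{I} gives a series $\Omega$ as before. Likewise \eqref{II} gives a series $\bar\Omega$, which is \eqref{Omega} with $\bar G$ in place of $G$ and $(f,g)=(a_{n+1},a_n)$. A third series links the two sets of times.

\begin{proposition}\label{mixed}
Assume \eqref{I} and \eqref{II}. Then
\begin{align}\label{Theta}
\Theta(u,v)=\frac{G_uf_n\,\bar G_vf_n-uv\,G_uf_{n-1}\,\bar G_vf_{n+1}}{f_n\,G_u\bar G_vf_n}
\end{align}
is independent of $n$ and of the choice $f\in\{a,b\}$. If no prime divides all the $a_n$ and $b_n$, then $\Theta\in1+uvR[[u,v]]$.
\end{proposition}
\begin{proof}
Write $G=G_u$ and $\bar G=\bar G_v$, let $U[f]_n$ be the numerator of \eqref{Theta}, and put
\begin{align*}
X_n&=Ga_n\,\bar Gb_n+v\,\bar Ga_{n+1}\,Gb_{n-1},\\
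Y_n&=u\,Ga_n\,\bar Gb_{n+1}+\bar Ga_{n+1}\,Gb_n.
\end{align*}
Eliminating the shifted $b$'s by \eqref{I} and \eqref{II} gives
\begin{align*}
a_nX_n=b_nU[a]_n,\qquad a_{n+1}Y_n=b_nU[a]_{n+1}.
\end{align*}
Next apply $G$ to \eqref{II} and $\bar G$ to \eqref{I}:
\begin{align*}
G\bar Gb_n\cdot Ga_n&=Gb_n\,G\bar Ga_n-v\,Gb_{n-1}\,G\bar Ga_{n+1},\\
G\bar Gb_n\cdot\bar Ga_{n+1}&=\bar Gb_n\,G\bar Ga_{n+1}-u\,\bar Gb_{n+1}\,G\bar Ga_n.
\end{align*}
Eliminating $Ga_n$ and $\bar Ga_{n+1}$ gives
\begin{align*}
G\bar Gb_n\cdot X_n=G\bar Ga_n\cdot U[b]_n,\qquad G\bar Gb_n\cdot Y_n=G\bar Ga_{n+1}\cdot U[b]_n.
\end{align*}
Denoting the right side of \eqref{Theta} by $\Theta[f]_n$, we conclude that
\begin{align}\label{chain}
\Theta[a]_n=\frac{X_n}{b_n\,G\bar Ga_n}=\Theta[b]_n=\frac{Y_n}{b_n\,G\bar Ga_{n+1}}=\Theta[a]_{n+1}.
\end{align}

A prime $\pi$ in the reduced denominator of $\Theta$ is $p$ or $G\bar Gp$ for some prime $p$ of $R$. Choose $f_n$ not divisible by $p$. Then $\pi\mid f_nG\bar Gf_n$, and setting $u=v=0$ gives the contradiction $p\mid f_n^2$. Finally, $\Theta=1$ at $u=0$ and at $v=0$.
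\end{proof}

With this proposition the argument of section 3 extends to both sets of times.

\begin{thm}\label{mainToda}
Nonzero series $a_n,b_n\in\C[[t,\bar t\,]]$ satisfy \eqref{I} and \eqref{II} for all $n$ if and only if $(a_n,b_n)=h\cdot(\hat a_n,\hat b_n)$, where $h$ is a nonzero series and $(\hat a_n,\hat b_n)$ is an mToda tau pair. The factor $h$ is a greatest common divisor of all the $a_n,b_n$, and it is unique up to a factor $c\exp\sum_k(c_kt_k+\bar c_k\bar t_k)$.
\end{thm}
\begin{proof}
Consider first an mToda tau pair. For $\bar t'=\bar t$ and $n\ge n'$, the second term of \eqref{toda} has no residue and we obtain \eqref{bil}. For $t'=t$ and $n<n'$, the first term has no residue and we obtain \eqref{bil} for the reflected pair. By Theorem \ref{equiv}, \eqref{I} and \eqref{II} hold and $\Omega=\bar\Omega=1$. Taking $n'=n$, $t'=t-[u]$ and $\bar t'=\bar t-[v]$ gives $X_n=b_nG_u\bar G_va_n$, so $\Theta=1$ by \eqref{chain}. Since \eqref{I} and \eqref{II} are preserved by common factors, the ``if'' part follows.

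Conversely, assume \eqref{I} and \eqref{II}, and remove a greatest common divisor. By Propositions \ref{regular} and \ref{mixed}, the series $\Omega$, $\bar\Omega$, $\Theta$ have coefficients in $R$. Keep $r$, $\varphi$, $\chi$, $D_s$ from Proposition \ref{cocycle}, and put
\begin{align*}
\bar\chi_n(v)=v^n\frac{\bar G_va_{n+1}}{a_n},\qquad\bar D_v=1-v\,\frac{\bar G_vr_n}{r_{n-1}}\varGamma^{-1}.
\end{align*}
Identity \eqref{II} reads $\bar G_v\varphi=\bar D_v\varphi$. The expressions $\Theta[a]_n$ and $\Theta[a]_{n+1}$ for $\Theta$, and the definition of $\bar\Omega$, can be rewritten respectively as
\begin{gather}
\Theta(u,v)\,\bar G_v\chi(u)=\bar D_v\chi(u),\qquad\Theta(u,v)\,G_u\bar\chi(v)=D_u\bar\chi(v),\label{twist2}\\
(1-s/v)\,\bar\Omega(s,v)\,\bar G_s\bar\chi(v)=\bar D_s\bar\chi(v).\label{twist3}
\end{gather}

Let each parameter $s,s',u$ now carry a type, barred or unbarred, which selects the corresponding shift, operator $D$ and function $\chi$. Let $\Omega(s,u)$ stand for $\Omega$, $\bar\Omega$ or $\Theta$ according to the two types. The operator $M_{s,s'}$ always involves three consecutive powers of $\varGamma$. For two barred parameters, its outer coefficients are $1$ and $ss'\bar G_s\bar G_{s'}r_n/r_{n-2}$. For an unbarred $u$ and a barred $v$, taken in either order, they are $-u$ and $-vG_u\bar G_vr_n/r_{n-1}$. In every case $M_{s,s'}-M_{s',s}$ therefore has a single term and annihilates $\varphi$, so \eqref{flat} holds.

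Applying \eqref{twist}, \eqref{twist2} and \eqref{twist3} twice, exactly as in Proposition \ref{cocycle}, proves \eqref{coc} for all types. The proof of Lemma \ref{poincare} works with indices running over both sets of times. It gives one series $F\in R$ with $\log\Omega(s,u)=(G_s-1)(G_u-1)F$ for all types. The rule \eqref{gauge} also holds for $\bar\Omega$ and $\Theta$, so after division by $e^{-F}$ we have $\Omega=\bar\Omega=\Theta=1$.

It remains to deduce \eqref{toda}. Let $w$, $w^*$ be as in section 2, and put
\begin{align*}
\bar w(n)=\frac{\bar G_{1/\lambda}a_{n+1}}{b_n}\lambda^{-n}e^{\xi(\bar t,\lambda)},\qquad\bar w^*(n)=\frac{\bar G^{-1}_{1/\lambda}b_{n-1}}{a_n}\lambda^{n-2}e^{-\xi(\bar t,\lambda)}.
\end{align*}
We claim that
\begin{align}\label{equal}
\res\big(w(n)w^*(n')+\bar w(n)\bar w^*(n')\big)=1\qquad\text{for all }n,n'.
\end{align}
If $n\ge n'$, the second term has no residue and the first gives $1$ by Theorem \ref{equiv}. If $n<n'$, the first term has no residue and the second gives $1$ by the same theorem for the reflected pair.

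By \eqref{twist}, \eqref{twist2} and \eqref{twist3}, both $y=w$ and $y=\bar w$ satisfy
\begin{align*}
G_sy=(G_s\varphi)^{-1}D_s(\varphi y)
\end{align*}
for $s$ of either type. The operator on the right fixes constant sequences. Hence the induction in the proof of Theorem \ref{equiv} applies to the pair $(w,\bar w)$, with Laurent polynomials in $\varGamma$ in place of polynomials. For each derivative $\partial^\alpha$ in $(t,\bar t)$ with $\alpha\ne0$, it gives a Laurent polynomial $C_\alpha$ in $\varGamma$ with
\begin{align*}
\partial^\alpha w=C_\alpha w,\qquad\partial^\alpha\bar w=C_\alpha\bar w,\qquad C_\alpha(1)=0.
\end{align*}
Applying $C_\alpha$ to \eqref{equal} in the variable $n$ gives
\begin{align*}
\res\big((\partial^\alpha w(n))\,w^*(n')+(\partial^\alpha\bar w(n))\,\bar w^*(n')\big)=0.
\end{align*}
By Taylor's formula, these equations and \eqref{equal} are \eqref{toda}.

Finally, every tau pair has $\Omega=\bar\Omega=\Theta=1$. Uniqueness of $h$ thus follows from \eqref{gauge} and Lemma \ref{poincare}(ii) for both sets of times.
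\end{proof}

\section{\sc\bf Conclusions and discussions}

Theorem \ref{main} turns the existence of tau functions and the difference Fay identity of \cite{Tian} into a characterization. One identity with one Miwa parameter determines the whole dmKP hierarchy, and the only freedom left is a common factor. Corollary \ref{poly} removes this freedom for coprime polynomials. Theorem \ref{mainToda} gives the same characterization for the mToda hierarchy of \cite{Rui,Guan}. In both cases, a transformation preserves tau pairs up to a common factor as soon as it preserves the one-parameter identities and produces nonzero series.

Our results concern formal power series and polynomials, and we assume that no $\tau_i(n)$ vanishes identically. We have not considered convergence of the factor $h$ for analytic solutions, nor hierarchies with more than two sets of times.

\begin{thebibliography}{99}

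\bibitem{Date} E. Date, M. Kashiwara, M. Jimbo and T. Miwa, Transformation groups for soliton equations, in: Nonlinear Integrable Systems: Classical Theory and Quantum Theory, World Scientific, 1983, 39--119.

\bibitem{TT} K. Takasaki and T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995), 743--808.

\bibitem{Shigyo} Y. Shigyo, On addition formulae of KP, mKP and BKP hierarchies, SIGMA 9 (2013), 035.

\bibitem{Teo} L.-P. Teo, Fay-like identities of the Toda lattice hierarchy and its dispersionless limit, arXiv:nlin/0606059.

\bibitem{Takasaki} K. Takasaki, Differential Fay identities and auxiliary linear problem of integrable hierarchies, arXiv:0710.5356.

\bibitem{PZ} V. Prokofev and A. Zabrodin, Bilinear formalism for Schwarzian KP and Harry Dym hierarchies, arXiv:2605.00235.

\bibitem{Tian} K. Tian, G. Lai, G. Yi and Y. Xu, On the discrete modified KP hierarchy: tau functions, Fay identity and squared eigenfunction symmetries, arXiv:2303.11550.

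\bibitem{HI} L. Haine and P. Iliev, Commutative rings of difference operators and an adelic flag manifold, Int. Math. Res. Not. 2000, no. 6, 281--323.

\bibitem{Rui} W. Rui, W. Guan, Y. Yang and J. Cheng, The modified Toda hierarchy, SIGMA 20 (2024), 110.

\bibitem{Guan} W. Guan, S. Wang, B. Zhang and J. Cheng, The transformations of the mToda hierarchy in tau functions, arXiv:2608.24185.

\bibitem{BK} L. V. Bogdanov and B. G. Konopelchenko, Analytic-bilinear approach to integrable hierarchies. II. Multicomponent KP and 2D Toda lattice hierarchies, arXiv:solv-int/9705009.

\bibitem{DMH} A. Dimakis and F. M\"uller-Hoissen, Functional representations of integrable hierarchies, arXiv:nlin/0603018.

\bibitem{CE} E. D. Cashwell and C. J. Everett, The ring of number-theoretic functions, Pacific J. Math. 9 (1959), 975--985.

\end{thebibliography}

\end{document}
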